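\documentclass{amsart}
\usepackage{amscd,amssymb}

\newcommand{\CK}{\mathcal{K}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ep}{\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{$K(n)$-local duality for finite groupoids from a single self-map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a prime $p$ and an integer $n>0$. For a finite group or groupoid $G$,
put $LG=L_{K(n)}\Sigma^\infty BG_+$. The transfer along the diagonal of
$G$, followed by the projection to a point, is a pairing $b_G$ on $LG$ with
values in the $K(n)$-local sphere. Strickland
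\cite[Proposition 8.3 and Theorem 8.7]{St} proved that $b_G$ is an inner
product, and that it makes $LG$ a Frobenius object in the $K(n)$-local
category. We give a simpler proof of this theorem, including the
dualisability of $LG$.

The proof in~\cite{St} quotes a self-duality of $LG$ from
\cite[Corollary 8.7]{HoSt}, and identifies it with $b_G$ by following the
Adams isomorphism through genuine $G\times G$-spectra. Behind the quoted
result is the vanishing of $K(n)$-local Tate spectra. Greenlees and
Sadofsky~\cite{GS} proved vanishing for $K(n)$ itself, using its complex
orientation. Hovey and Sadofsky~\cite{HoSa} passed from there to the local
sphere, using the periodicity theorem and the main step of the
Hopkins--Ravenel smashing theorem. Kuhn~\cite{Ku} found another route,
which also works telescopically. The shortest proof of Tate vanishing that
we know in the literature is Clausen and Mathew's simplification~\cite{CM}
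of Kuhn's argument. It applies the Bousfield--Kuhn functor to the
Kahn--Priddy theorem, and it also needs the ring structure on Tate spectra
and Kuhn's reduction to groups of prime order. The Bousfield--Kuhn functor
is itself built from the existence and asymptotic uniqueness of $v_n$
self-maps; see~\cite{KuG}.

From all this we keep one ingredient, which is common to both routes: there
is some finite complex $W$, not $K(n)$-acyclic, with a $K(n)$-equivalence
$v\colon\Sigma^dW\to W$ for some $d>0$. The only other property of $K(n)$
that we use is the K\"unneth theorem. The argument is as follows. If $G$ is
a nontrivial group, then the diagonal of $\Sigma^dW$ factors through the
diagonal $S^d\to(S^d)^{\wedge G}$ smashed with $W$, and this is
nonequivariantly null. After inverting $v$ we can extract such a factor from
the diagonal $W\to W^{\wedge G}$ infinitely often, so that map is
equivariantly null. Thus $W$ is a retract of $\Sigma^{-1}(W^{\wedge G}/W)$,
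which has finitely many cells, all with proper isotropy. Induction on $|G|$
then reduces the duality to the case of a free orbit, where it says that
finite sums are finite products. All finite groups are treated alike, and no
cohomology of $BG$ is calculated.

Several of the ideas have precedents. Comparing a map with its smash power
by means of the diagonal is the mechanism of Jones's lower bound for root
invariants~\cite{Jo}, which strengthens the Kahn--Priddy theorem; see also
Miller~\cite{Mi}. Mahowald and Shick~\cite{MS} brought root invariants and
$v_n$ self-maps together, and their theorem amounts to Tate vanishing for
$C_2$ acting trivially on a telescope. The use of nilpotent group actions
follows \cite{MNN,Ma}. What we have not found elsewhere is the direct
argument of Proposition~\ref{prop-null} and Corollary~\ref{cor-nilpotent}.

Sections~\ref{sec-inner} and~\ref{sec-actions} fix terminology. In
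Section~\ref{sec-transfers} we construct the usual norm map in a way that
makes its relation to $b_G$ immediate. Section~\ref{sec-self-maps} contains
the argument just outlined. In Section~\ref{sec-duality} we deduce
Strickland's theorem (Theorem~\ref{thm-main}); the last, formal step from
the inner product to the Frobenius structure is his.
Section~\ref{sec-warnings} points out two ways in which the key proposition
might be misread.

\section{Inner products}
\label{sec-inner}

Let $\CK$ be the stable $\infty$-category of $K(n)$-local spectra. We write
$\wedge$ for the localised smash product, $S$ for its unit, $F(X,Y)$ for the
function object and $DX$ for $F(X,S)$. All colimits are formed in $\CK$, and
equations between maps are meant in the homotopy category. A local spectrum
with no $K(n)$-homology is zero, so the K\"unneth theorem gives
\begin{equation}\label{eq-kunneth}
 X\wedge Y=0\quad\Longrightarrow\quad X=0\ \text{ or }\ Y=0.
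\end{equation}

\begin{definition}
 An object $X$ is \emph{dualisable} if the canonical map
 $Y\wedge DX\to F(X,Y)$ is an equivalence for all $Y\in\CK$. An
 \emph{inner product} on a dualisable object $X$ is a symmetric map
 $b\colon X\wedge X\to S$ whose adjoint $b^\#\colon X\to DX$ is an
 equivalence.
\end{definition}

\begin{lemma}\label{lem-criterion}
 Let $b\colon X\wedge X\to S$ be symmetric. Suppose that for every
 $Y\in\CK$ the map $Y\wedge X\to F(X,Y)$ adjoint to $1\wedge b$ is an
 equivalence. Then $X$ is dualisable and $b$ is an inner product.
\end{lemma}
\begin{proof}
 The case $Y=S$ says that $b^\#$ is an equivalence. In general the given
 map is $1\wedge b^\#$ followed by the canonical map, so the latter is an
 equivalence too.
\end{proof}

A map $f\colon X\to Y$ between objects with inner products has a
\emph{transpose} $f^t\colon Y\to X$, determined by
$b_Y(f\wedge1)=b_X(1\wedge f^t)$. This is $Df$, read through the
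equivalences $b^\#$. If smash products are given the product inner product,
transposition therefore turns commutative comonoids into commutative
monoids.

\begin{definition}
 A \emph{Frobenius object} is an object $X$ with a commutative monoid
 structure $(\eta,\mu)$ and a commutative comonoid structure $(\ep,\psi)$
 in the homotopy category, such that
 $\psi\mu=(1\wedge\mu)(\psi\wedge1)$.
\end{definition}

\section{Group actions}
\label{sec-actions}

For a finite group $G$, let $\CK^{BG}$ be the $\infty$-category of functors
$BG\to\CK$. Its limits, colimits and smash products are computed on
underlying objects, and equivalences are detected there. In particular, an
object is zero if its underlying object is zero. A based $G$-space gives an
object of $\CK^{BG}$ by applying $L_{K(n)}\Sigma^\infty$. This preserves
smash products and cofibre sequences, and we omit it from the notation.

The functors $X\mapsto X_{hG}$ and $X\mapsto X^{hG}$ are the left and right
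adjoints of the trivial action functor $\CK\to\CK^{BG}$. If $Y$ has trivial
action then $Y_{hG}=Y\wedge LG$ and $Y^{hG}=F(LG,Y)$.

Restriction to a subgroup $H$ has an exact left adjoint $\Ind_H^G$, with
\[
 \Ind_H^G\Ind_1^H=\Ind_1^G,\qquad \Ind_H^GS=G/H_+,\qquad
 (\Ind_H^GY)\wedge X=\Ind_H^G(Y\wedge X).
\]
As finite sums in $\CK$ are products, $\Ind_H^G$ is also right adjoint to
restriction.

\begin{definition}
 An object of $\CK^{BG}$ is \emph{nilpotent} if it can be obtained from
 objects of the form $\Ind_1^GY$ by finitely many shifts, cofibres and
 retracts.
\end{definition}

The displayed formulae show that $\Ind_H^G$ preserves nilpotent objects, and
that the smash product of a nilpotent object with any object is nilpotent.

\section{Transfers}
\label{sec-transfers}

A groupoid is \emph{finite} if it is equivalent to a finite disjoint union
of finite groups. The functor $L$ takes disjoint unions to sums and products
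to smash products. If $u\colon G\to H$ is a faithful functor of finite
groupoids, then $Bu$ is equivalent to a finite covering, so it has a
transfer $Tu\colon LH\to LG$. We use the classical properties of transfers
for coverings \cite[Chapter 4]{Ad}: they are contravariantly functorial,
they satisfy $T(u\times u')=Tu\wedge Tu'$, and they have the
\emph{Mackey property}. This says that for a homotopy pullback square
\[
 \begin{CD}
  G' @>{w'}>> G\\
  @V{u'}VV @VV{u}V\\
  H' @>>{w}> H
 \end{CD}
\]
with $u$ faithful, we have $Tu\circ Lw=Lw'\circ Tu'$.

We also recall how the transfer is defined for a subgroup $H$ of a finite
group $\Gamma$. The object $\Gamma/H_+$ of $\CK^{B\Gamma}$ is the product
$\prod_{\Gamma/H}S$, so there is a diagonal map $t\colon S\to\Gamma/H_+$.
The transfer is $t_{h\Gamma}\colon L\Gamma\to LH$. (The map $t$ agrees with
the Pontrjagin--Thom pretransfer used in~\cite{St}, as both are adjoint to
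the identity of $S$ in $\CK^{BH}$.)

\begin{definition}
 For a finite groupoid $G$, let $\psi\colon G\to G\times G$ be the diagonal
 and $\ep\colon G\to1$ the projection. Put
 \[ b_G=L\ep\circ T\psi\colon LG\wedge LG\to S. \]
\end{definition}

The map in the next lemma is the usual norm. Constructing it from the
two-sided action of $G$ on itself is standard; compare~\cite{Kl}.

\begin{lemma}\label{lem-norm}
 Let $G$ be a finite group. There is a natural transformation
 $N_X\colon X_{hG}\to X^{hG}$ of exact functors $\CK^{BG}\to\CK$ such that
 \begin{itemize}
  \item[(a)] $N_X$ is an equivalence when $X$ is nilpotent;
  \item[(b)] if $Y$ has trivial action, then
   $N_Y\colon Y\wedge LG\to F(LG,Y)$ is adjoint to $1\wedge b_G$.
 \end{itemize}
\end{lemma}
\begin{proof}
 Put $\Gamma=G\times G$ and $A=\Gamma/\psi(G)$. Let $X_1$ and $X_2$ denote
 $X$ with $\Gamma$ acting through the first and second projection. Both
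 restrict to $X$ on $\psi(G)$, so the identity of $X$ is adjoint to a
 natural $\Gamma$-map
 \[ r\colon X_1\wedge A_+=\Ind_{\psi(G)}^\Gamma X\to X_2. \]
 On the summand indexed by the coset of $(g,1)$, this is the action of
 $g^{-1}$. Hence $\sigma=r(1\wedge t)\colon X_1\to X_2$ is a natural
 $\Gamma$-map whose underlying map is $\sum_{g\in G}g$. We let $N_X$
 correspond to $\sigma$ under the equivalence
 \[ \Map(X_1,X_2)^{h(G\times G)}\simeq\Map(X_{hG},X^{hG}). \]
 Thus the composite $X\to X_{hG}\to X^{hG}\to X$ is $\sum_gg$.

 (a) By exactness we may assume that $X=\Ind_1^GY$. Let $i\colon Y\to X$ and
 $q\colon X\to Y$ be the inclusion and projection for the summand indexed by
 $1\in G$. Because $\Ind_1^G$ is both left and right adjoint to restriction,
 the composites $Y\to X\to X_{hG}$ and $X^{hG}\to X\to Y$ are equivalences.
 They identify $N_X$ with $q(\sum_gg)i=1_Y$.

 (b) Here $r=1\wedge c$, where $c\colon A_+\to S$ is the collapse, so
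 $\sigma=1\wedge ct$. Under the adjunctions above, the adjoint
 $Y\wedge L\Gamma\to Y$ of $N_Y$ is $\sigma_{h\Gamma}$ followed by
 $1\wedge L\ep_\Gamma$. We have $t_{h\Gamma}=T\psi$ and $c_{h\Gamma}=L\psi$
 and $\ep_\Gamma\psi=\ep_G$, so this is $1\wedge b_G$.
\end{proof}

\section{Self-maps}
\label{sec-self-maps}

The one substantial result that we quote is the following. It involves no
group actions.

\begin{theorem}[Hopkins--Smith]\label{thm-self-map}
 There are a finite based complex $W$ with $\widetilde{K(n)}_*W\neq0$, an
 integer $d>0$, and a based map $v\colon S^d\wedge W\to W$ that induces an
 isomorphism in $K(n)$-homology.
\end{theorem}

This is \cite[Theorem 9]{HS}, applied to any one finite spectrum of type
$n$; such spectra were first constructed by Mitchell~\cite{Mit}. By the
Freudenthal theorem, a sufficiently high suspension of the stable self-map
is a map of spaces. The statement for spaces is also given in
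\cite[Theorem 1.5.4(i)]{Ra}.

We fix $W$ and $v$, and take $W$ to be the realisation of a finite based
simplicial set. A finite group $G$ acts trivially on $W$, and acts on the
$|G|$-fold smash power $W^{\wedge G}$ by permuting the factors.

\begin{proposition}\label{prop-null}
 If $G\neq1$, then the diagonal $\Delta\colon W\to W^{\wedge G}$ is zero in
 $\CK^{BG}$.
\end{proposition}
\begin{proof}
 Put $U=(S^d)^{\wedge G}$, and let $a\colon S^d\to U$ be the diagonal.
 Diagonals are natural, so we have a commutative square of based $G$-spaces
 \[
  \begin{CD}
   S^d\wedge W @>{a\wedge\Delta}>> U\wedge W^{\wedge G}\\
   @V{v}VV @VV{v^{\wedge G}}V\\
   W @>>{\Delta}> W^{\wedge G}.
  \end{CD}
 \]
 In $\CK^{BG}$ the map $v$ is invertible. If we put
 $e=(a\wedge1)v^{-1}\colon W\to U\wedge W$, the square says that
 \begin{equation}\label{eq-recursion}
  \Delta=v^{\wedge G}\circ(1_U\wedge\Delta)\circ e.
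 \end{equation}
 Define $e_k\colon U^{\wedge k}\wedge W\to U^{\wedge(k+1)}\wedge W$ and
 $f_k\colon U^{\wedge k}\wedge W\to W^{\wedge G}$ by
 \[
  e_0=e,\qquad e_{k+1}=1_U\wedge e_k,\qquad
  f_0=\Delta,\qquad f_{k+1}=v^{\wedge G}\circ(1_U\wedge f_k).
 \]
 Then $f_{k+1}e_k=f_k$ for all $k$. Indeed, the case $k=0$
 is~\eqref{eq-recursion}, and each case gives the next on smashing with $U$
 and composing with $v^{\wedge G}$. Therefore $\Delta$ factors in $\CK^{BG}$
 through the telescope $Z$ of the sequence
 \[
  W\xrightarrow{e_0}U\wedge W\xrightarrow{e_1}
  U^{\wedge2}\wedge W\xrightarrow{e_2}\cdots.
 \]
 The underlying map of $a$ goes from $S^d$ to $S^{d|G|}$, and is null because
 $d<d|G|$. So the underlying map of every $e_k$ is null, and the underlying
 object of $Z$ is zero. Hence $Z=0$.
\end{proof}

\begin{corollary}\label{cor-nilpotent}
 For $m\geq|G|$, the object $W^{\wedge m}$ with trivial action is nilpotent
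 in $\CK^{BG}$.
\end{corollary}
\begin{proof}
 We use induction on $|G|$. If $G=1$ then every object is nilpotent, so let
 $G\neq1$ and put $Q=W^{\wedge G}/\Delta(W)$. The simplices of
 $W^{\wedge G}$ fixed by $G$ are exactly the diagonal ones. Thus $Q$ is
 built from its basepoint by attaching finitely many cells $G/H\times D^j$
 with $H\neq G$. For each such $H$, the object
 \[ G/H_+\wedge W^{\wedge(m-1)}=\Ind_H^GW^{\wedge(m-1)} \]
 is nilpotent by induction, so $Q\wedge W^{\wedge(m-1)}$ is nilpotent. By
 Proposition~\ref{prop-null}, the second map in the cofibre sequence
 $\Sigma^{-1}Q\to W\to W^{\wedge G}$ is zero. So $W$ is a retract of
 $\Sigma^{-1}Q$, and $W^{\wedge m}$ is a retract of
 $\Sigma^{-1}Q\wedge W^{\wedge(m-1)}$.
\end{proof}

\begin{corollary}\label{cor-tate}
 The map $N_X$ is an equivalence for every $X\in\CK^{BG}$.
\end{corollary}
\begin{proof}
 Let $C(X)$ be the cofibre of $N_X$. The functor $C$ is exact, so it commutes
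 with smashing with a finite complex with trivial action. For $m=|G|$ the
 object $W^{\wedge m}\wedge X$ is nilpotent, so Lemma~\ref{lem-norm}(a) gives
 \[ W^{\wedge m}\wedge C(X)=C(W^{\wedge m}\wedge X)=0. \]
 As $W\neq0$ in $\CK$, it follows from~\eqref{eq-kunneth} that $C(X)=0$.
\end{proof}

\section{Duality}
\label{sec-duality}

\begin{theorem}[Strickland]\label{thm-main}
 Let $G$ be a finite groupoid.
 \begin{itemize}
  \item[(a)] The object $LG$ is dualisable, and $b_G$ is an inner product on
   it.
  \item[(b)] For a functor $u\colon G\to H$ of finite groupoids, put
   $Ru=(Lu)^t$. If $u$ is faithful then $Ru=Tu$.
  \item[(c)] The object $LG$ is a Frobenius object, with unit $R\ep$, product
   $R\psi$, counit $L\ep$ and coproduct $L\psi$.
 \end{itemize}
\end{theorem}
\begin{proof}
 (a) The pullback of $\psi$ along the twist of $G\times G$ is $\psi$ again,
 so $b_G$ is symmetric by the Mackey property. If $G$ is a group, then
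 Lemma~\ref{lem-norm}(b) and Corollary~\ref{cor-tate} show that
 Lemma~\ref{lem-criterion} applies. In general, write $G\simeq\coprod_iG_i$
 with finitely many groups $G_i$. The homotopy pullback of $\psi$ to
 $G_i\times G_j$ is the diagonal of $G_i$ if $i=j$, and is empty otherwise.
 So $b_G$ is the orthogonal sum of the inner products $b_{G_i}$.

 For the rest we follow~\cite{St}, and use the squares
 \[
  \begin{CD}
   G @>{u}>> H\\
   @V{(1,u)}VV @VV{\psi}V\\
   G\times H @>>{u\times1}> H\times H
  \end{CD}
  \qquad\qquad
  \begin{CD}
   G @>{\psi}>> G^2\\
   @V{\psi}VV @VV{1\times\psi}V\\
   G^2 @>>{\psi\times1}> G^3.
  \end{CD}
 \]
 An object of the first homotopy pullback is an object $x\in G$ with a chain
 of isomorphisms $u(x)\cong y\cong z$ in $H$. An object of the second is a
 chain $w\cong x\cong y\cong z$ in $G$. In both cases the chains of identity
 maps form an equivalent full subgroupoid, which is $G$. So both squares are
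 homotopy pullbacks.

 (b) We have $(1,u)=(1\times u)\psi_G$, so the Mackey property for the first
 square reads
 \[ T\psi_H\circ(Lu\wedge1)=Lu\circ T\psi_G\circ(1\wedge Tu). \]
 Composing with $L\ep_H$ gives $b_H(Lu\wedge1)=b_G(1\wedge Tu)$, which says
 that $Tu=(Lu)^t$.

 (c) The maps $L\ep$ and $L\psi$ make $LG$ a commutative comonoid. The product
 formula for transfers shows that $b_{G\times G}$ is the product inner product
 on $LG\wedge LG$, so the transposes $R\ep$ and $R\psi$ make $LG$ a
 commutative monoid. By~(b) we have $R\psi=T\psi$. The Mackey property for the
 second square now gives the remaining axiom
 \[ L\psi\circ R\psi=(1\wedge R\psi)(L\psi\wedge1). \qedhere \]
\end{proof}

\begin{remark}
 By the K\"unneth theorem, $K(n)$-homology takes dualities in $\CK$ to
 dualities of graded $K(n)_*$-modules. So $K(n)_*BG$ is finite-dimensional,
 and $b_G$ identifies it with $K(n)^{-*}BG$. In particular, Ravenel's
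 finiteness theorem~\cite{RaF} is a consequence of the proof.
\end{remark}

\begin{remark}
 We used only two properties of the localisation: it inverts $v$, and
 $W\wedge X=0$ implies $X=0$ for local $X$. Both hold for $T(n)$-localisation
 when $v$ is a $v_n$ self-map of a complex of type $n$. The same proof
 therefore gives Kuhn's telescopic versions~\cite{Ku} of Tate vanishing and
 self-duality.
\end{remark}

\section{Warnings}
\label{sec-warnings}

A map in $\CK^{BG}$ whose underlying map is zero need not be zero. For
$G=C_p$ the map $a\colon S^d\to U$ is an example, because the Euler class of
the reduced complex regular representation is not nilpotent in the Morava
$E$-theory of $BC_p$. This is why the proof of Proposition~\ref{prop-null}
passes to a telescope: the vanishing of an \emph{object} can be checked after
forgetting the action.

Proposition~\ref{prop-null} also fails for genuine $G$-spectra, where $\Delta$
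induces the identity of $W$ on geometric fixed points. In that setting the
telescope is still nonequivariantly trivial, but this no longer forces it to
be zero.

\begin{thebibliography}{99}

\bibitem{Ad}
J.~F. Adams.
\newblock {\em Infinite Loop Spaces}.
\newblock Annals of Mathematics Studies 90. Princeton University Press, 1978.

\bibitem{CM}
D.~Clausen and A.~Mathew.
\newblock A short proof of telescopic Tate vanishing.
\newblock {\em Proc. Amer. Math. Soc.}, 145:5413--5417, 2017.
arXiv:1608.02063.

\bibitem{GS}
J.~P.~C. Greenlees and H.~Sadofsky.
\newblock The Tate spectrum of $v_n$-periodic complex oriented theories.
\newblock {\em Math. Z.}, 222:391--405, 1996.

\bibitem{HS}
M.~J. Hopkins and J.~H. Smith.
\newblock Nilpotence and stable homotopy theory II.
\newblock {\em Ann. of Math.}, 148:1--49, 1998.

\bibitem{HoSa}
M.~Hovey and H.~Sadofsky.
\newblock Tate cohomology lowers chromatic Bousfield classes.
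\newblock {\em Proc. Amer. Math. Soc.}, 124:3579--3585, 1996.

\bibitem{HoSt}
M.~Hovey and N.~P. Strickland.
\newblock Morava $K$-theories and localisation.
\newblock {\em Mem. Amer. Math. Soc.}, 139(666), 1999.

\bibitem{Jo}
J.~D.~S. Jones.
\newblock Root invariants, cup-$r$-products and the Kahn--Priddy theorem.
\newblock {\em Bull. London Math. Soc.}, 17:479--483, 1985.

\bibitem{Kl}
J.~R. Klein.
\newblock The dualizing spectrum of a topological group.
\newblock {\em Math. Ann.}, 319:421--456, 2001.

\bibitem{Ku}
N.~J. Kuhn.
\newblock Tate cohomology and periodic localization of polynomial functors.
\newblock {\em Invent. Math.}, 157:345--370, 2004. arXiv:math/0307173.

\bibitem{KuG}
N.~J. Kuhn.
\newblock A guide to telescopic functors.
\newblock {\em Homology Homotopy Appl.}, 10(3):291--319, 2008.
arXiv:0802.0510.

\bibitem{MS}
M.~Mahowald and P.~Shick.
\newblock Root invariants and periodicity in stable homotopy theory.
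\newblock {\em Bull. London Math. Soc.}, 20:262--266, 1988.

\bibitem{Ma}
A.~Mathew.
\newblock Examples of descent up to nilpotence.
\newblock arXiv:1701.01528, 2017.

\bibitem{MNN}
A.~Mathew, N.~Naumann, and J.~Noel.
\newblock Nilpotence and descent in equivariant stable homotopy theory.
\newblock {\em Adv. Math.}, 305:994--1084, 2017.

\bibitem{Mi}
H.~Miller.
\newblock On Jones's Kahn--Priddy theorem.
\newblock In {\em Homotopy Theory and Related Topics}, Lecture Notes in
Mathematics 1418, pages 210--218. Springer, 1990.

\bibitem{Mit}
S.~A. Mitchell.
\newblock Finite complexes with $A(n)$-free cohomology.
\newblock {\em Topology}, 24:227--246, 1985.

\bibitem{RaF}
D.~C. Ravenel.
\newblock Morava $K$-theories and finite groups.
\newblock {\em Contemp. Math.}, 12:289--292, 1982.

\bibitem{Ra}
D.~C. Ravenel.
\newblock {\em Nilpotence and Periodicity in Stable Homotopy Theory}.
\newblock Annals of Mathematics Studies 128. Princeton University Press, 1992.

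\bibitem{St}
N.~P. Strickland.
\newblock $K(n)$-local duality for finite groups and groupoids.
\newblock {\em Topology}, 39:733--772, 2000. arXiv:math/0011109.

\end{thebibliography}

\end{document}
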